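\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\dif{\partial}
\def\ep{\varepsilon}
\def\Op{{\rm Op}}
\def\im{{\rm Im}\,}
\def\diag{{\rm diag}}
\def\R{{\mathbb R}}

\begin{document}
\title{The exact loss of derivatives for effectively hyperbolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local loss of derivatives in the Cauchy problem for an effectively hyperbolic operator is shown to equal the maximum of $|\im P_{sub}|/e$ over the critical points, where $e$ is the positive eigenvalue of the Hamilton map. This holds at every point inside the region of hyperbolicity, for any order and dimension, with no assumption on the set of critical points. On the initial plane, where triple characteristics can occur, the same number is an upper bound, and it is attained. The upper bound is obtained from a diagonalized B\'ezoutian and scalar weights.
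\end{abstract}

\smallskip
{\footnotesize Keywords: Loss of derivatives, effective hyperbolicity, B\'ezoutian, triple characteristic.}

\smallskip
{\footnotesize Mathematics Subject Classification 2020: Primary 35L30, Secondary 35B45}

\section{Introduction}

Consider a differential operator
\begin{equation}
P=D_t^m+\sum_{j=0}^{m-1}\sum_{|\alpha|+j\leq m}a_{j,\alpha}(t,x)D_x^{\alpha}D_t^j,\qquad x\in\R^n,
\end{equation}
with $C^\infty$ coefficients near a point $(\bar t,\bar x)$, $\bar t\geq0$, whose principal symbol $p$ has only real roots in $\tau$ for $t\geq 0$. The lower order terms may be complex. Our subject is the number of derivatives lost in the Cauchy problem for $P$. It is measured by the estimate
\begin{equation}
\label{eq:loss}
\sum_{j=0}^{m-1}\int_{0}^{t_*}\|D_t^ju\|^2_{H^{\ell+m-1-j-\sigma}(\R^n)}dt\leq C\int_0^{t_*}\|Pu\|^2_{H^\ell(\R^n)}dt,
\end{equation}
required for all $t_*>0$ and all $u\in C_0^\infty(\Omega)$ vanishing in $t<0$. Fix $\ell\in\R$ and let $\sigma(\bar t,\bar x)$ be the infimum of the $\sigma\geq0$ for which \eqref{eq:loss} holds in some neighborhood $\Omega$ of $(\bar t,\bar x)$. For strictly hyperbolic operators it is $0$.

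A point $Z=(t,x,\tau,\xi)$, $\xi\neq0$, is critical if $dp(Z)=0$. It is effectively hyperbolic if the Hamilton map $F_p(Z)$, the linearization of the Hamilton field $H_p$, has nonzero real eigenvalues $\pm e(Z)$, $e(Z)>0$. Suppose that all critical points over $(\bar t,\bar x)$ are of this kind. With $P_{sub}=P_{m-1}+\frac i2(\dif_t\dif_\tau+\sum\dif_{x_j}\dif_{\xi_j})p$ put
\[
\kappa(\bar t,\bar x)=\max\Big\{\frac{|\im P_{sub}(Z)|}{e(Z)}\ \Big|\ Z\ \text{critical over}\ (\bar t,\bar x)\Big\},
\]
and $\kappa=0$ if there is no such point. The loss has been known since \cite{IP} to grow with this ratio, but to our knowledge its value has been found only for operators of special structure (see Section \ref{sec:upper}). We prove
\begin{equation}
\label{eq:main}
\sigma(\bar t,\bar x)=\kappa(\bar t,\bar x)\quad\text{if}\ \ \bar t>0,\qquad \sigma(0,\bar x)\leq\kappa(0,\bar x).
\end{equation}
On $t=0$ the inequality cannot be improved in general, even at triple characteristics. It can however be strict, and we do not determine $\sigma(0,\bar x)$ in all cases.

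We start from an idea of Nishitani \cite{N2}. For $p=\tau^3-a\tau-b$, with discriminant $\Delta=4a^3-27b^2$, he passes to a frame in which the B\'ezoutian of $p$ and $\dif_\tau p$ is diagonal. The diagonal entries and the derivatives of the frame are then controlled by any scalar weight $\theta$ such that
\begin{equation}
\label{eq:N}
\theta^2a\preceq\Delta,\qquad\theta|\dif_t\Delta|\preceq\Delta,\qquad\theta|\dif_ta|\preceq a.
\end{equation}
This yields an energy estimate with a large, unspecified power of the weight.

To find the exact power we enlarge $a$ in a thin zone, so that the roots $\tau_j$ become simple, and we use a frame which is not orthogonal. In it the B\'ezoutian is $\diag(d_j)$, $d_j=|\dif_\tau p(\tau_j)|$, and the principal part of the system is diagonal too. Each entry may therefore be given its own weight. The $j$-th component grows at the rate $\pm\im P_{sub}/d_j$, and $\int dt/d_j$ is the time spent along the flow of $H_p$. At frequency $1/h$ this time is at most about $e^{-1}\log(1/h)$, which explains \eqref{eq:main}.

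The frame and a weight satisfying \eqref{eq:N} are constructed in Section \ref{sec:diag}. In Section \ref{sec:energy} we derive the energy estimate, assuming that suitable weights exist. These are found in Section \ref{sec:upper}, where the upper bound is proved. The lower bound is proved in Section \ref{sec:lower}, and the last section gives an example with a triple characteristic.

\section{Diagonal symmetrizers for a regularized symbol}
\label{sec:diag}

Write $X=(x,\xi)$ and $\zeta=\tau-\mu(t,X)$, and let
\[
p=\zeta^2-a\quad(k=2)\qquad\text{or}\qquad p=\zeta^3-a\zeta-b\quad(k=3).
\]
Here $\mu,a,b$ are real and smooth near $(\bar t,\bar X)$, the roots are real for $t\geq0$, and $a(\bar t,\bar X)=0$. Let $\bar Z$ be the point over $(\bar t,\bar X)$ with $\zeta=0$. There are three cases to consider:
\begin{itemize}
\item[(N)] $k=2$ and $\bar Z$ is not critical, so that $\bar t=0$ and $\dif_ta>0$;
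\item[(D)] $k=2$ and $\bar Z$ is effectively hyperbolic;
\item[(T)] $k=3$, $\bar t=0$ and $\bar Z$ is effectively hyperbolic.
\end{itemize}
In the last two, $e=e(\bar Z)$. We work in $t\geq0$, $|t-\bar t|\leq r^2$, $|X-\bar X|\leq5r$. We use a large parameter $M$, a small $r\leq1/M$ and a small $h$, to be chosen in this order. The constants implicit in $\preceq$ and $\simeq$ do not depend on them, and $o(1)$ tends to $0$ with $r$ and $h$. We write $\{f,g\}=H_fg$.

\subsection{Scales attached to the discriminant}

Put
\[
\rho=1,\ \ G=a,\ \ \nu=Mh\quad(k=2),\qquad \rho=(a+h^{2/3})^{1/2},\ \ G=\Delta/\rho^4,\ \ \nu=h\quad(k=3).
\]
For $k=3$ one has $\rho\preceq r$, so $\nu/\rho\succeq Mh$ in all cases.

\begin{lem}
\label{lem:G}
One has $|\dif_t^l\dif_X^\alpha a|+|\dif_t^l\dif_X^\alpha G|\preceq\rho^{2-2l-|\alpha|}$, $|\dif_t^l\dif_X^\alpha b|\preceq\rho^{3-2l-|\alpha|}$ and
\begin{equation}
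\label{eq:Gl}
|\dif_XG|\preceq\sqrt G,\qquad -C\sqrt G/\rho\leq\dif_tG\leq C(\sqrt G/\rho+G/t).
\end{equation}
\end{lem}
\begin{proof}
The first bound is trivial for $k=2$. Let $k=3$. Glaeser's inequality $|\dif_Xa|\preceq\sqrt a$ gives the bound for $a$. Hence $|b|\preceq a^{3/2}\preceq\rho^3$ on the box $0\leq t'-t\leq\rho^2$, $|X'-X|\leq\rho$. On this box $b$ differs by $O(\rho^3)$ from the part $2l+|\alpha|\leq2$ of its Taylor series. Equivalence of norms on such polynomials gives the bound for $b$, and then for $G$. Finally \eqref{eq:Gl} follows from $G\geq0$ and the second order Taylor formula, with increments of length $c\sqrt G$ in $X$, and increments $c\rho\sqrt G$ and $-\min(t,c\rho\sqrt G)$ in $t$.
\end{proof}

With $G_1=G+\nu/\rho$ define positive functions by
\[
s^2=(\dif_tG)^2+G_1/\rho^2,\quad g^2=G_1+(hs)^{2/3},\quad\theta=g^2/s,\quad d=g\rho,\quad\delta=h/(g\theta).
\]
Below, $g$ will be the smallest distance between the roots and $\theta$ the time scale on which it varies. Denote by $\Sigma(w)$ the set of $f$ with $|\dif_t^l\dif_X^\alpha f|\preceq w\,\theta^{-l}g^{-|\alpha|}$ for all $l,\alpha$. Let $\mathcal T=\{G_1\leq c_0\rho^2s^2\}$ with a small fixed $c_0>0$.

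\begin{lem}
\label{lem:scale}
{\rm(i)} $\sqrt{Mh}\preceq g\preceq\rho s\preceq\rho$, $\theta\preceq d$ and $\delta\leq1$.

{\rm(ii)} $G\in\Sigma(g^2)$, and $f\in\Sigma(f)$ for $f=\rho,s,g$. Moreover $\rho$, $g$ and $\rho s$ are uniformly Lipschitz in $X$.

{\rm(iii)} In $\mathcal T$ one has $t+h\preceq\theta$ and $\dif_t\delta^{-2/3}\succeq1/\theta$. Outside $\mathcal T$ one has $\theta\simeq d\simeq\rho^2s$ and $\delta\simeq h/(\rho g^2)$.
\end{lem}
\begin{proof}
(i) follows from $h/\rho^3\leq G_1/\rho^2\leq s^2\preceq1$ and $\delta=hs/g^3$. Since $\theta\preceq g\rho$ and $g\preceq\rho$,
\begin{equation}
\label{eq:high}
\rho^{N-2l-|\alpha|}\preceq g^{N-|\alpha|}\theta^{-l}\qquad\text{if}\ \ l+|\alpha|\geq N.
\end{equation}
Together with $|\dif_XG|\preceq g$ and $|\dif_tG|\leq g^2/\theta$ this gives $G,G_1\in\Sigma(g^2)$ and $\dif_tG\in\Sigma(s)$. Also $\rho\,\dif_tG$ and $\sqrt{G_1}$ are Lipschitz in $X$. This proves (ii).

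Outside $\mathcal T$ we have $\rho s\simeq g$, which gives the last assertion. In $\mathcal T$, \eqref{eq:Gl} forces $s/2\leq\dif_tG\preceq G/t$, so $\theta\succeq t$, while $\theta=h/(g\delta)\succeq h$. Since $\delta^{-2/3}=1+G_1(hs)^{-2/3}$ and $|\dif_ts|\preceq\rho^{-2}$, we get there
\[
\dif_t\delta^{-2/3}=(hs)^{-2/3}\big(\dif_tG+O(G_1/(\rho^2s))\big)\succeq s/g^2.\qedhere
\]
\end{proof}

\subsection{Behavior of the roots}

Fix a smooth $0\leq\chi\leq1$ on $[0,\infty)$, equal to $1$ on $[0,1/4]$ and supported in $[0,1/2]$. Let $\tilde p$ be $p$ with $a$ replaced by
\[
\tilde a=a+a^\sharp,\qquad a^\sharp=g^2\chi(G/g^2)\in\Sigma(g^2).
\]
Note that $G+a^\sharp\simeq g^2$. Let $\tau_1\leq\dots\leq\tau_k$ be the roots of $\tilde p$, and put $d_j=|\dif_\tau\tilde p(\tau_j)|$.

\begin{prop}
\label{pro:root}
One has $\min_{j\neq l}|\tau_j-\tau_l|\simeq g$, $\min_jd_j\simeq d$ and
\[
\dif_X\tau_j\in\Sigma(1),\qquad\dif_t\tau_j\in\Sigma(g/\theta),\qquad d_j\in\Sigma(d_j).
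\]
\end{prop}
\begin{proof}
For $k=2$ this is clear, since $\tilde a\simeq g^2$. Let $k=3$. As $G\leq4a$, we have $\tilde a\simeq a+g^2\simeq\rho^2$. The discriminant $\tilde\Delta=\rho^4G+4(\tilde a^3-a^3)$ is $\simeq\rho^4g^2$ and lies in $\Sigma(\rho^4g^2)$. This gives the first two assertions. Put $q=\zeta^3-\tilde a\zeta-b$. By implicit differentiation it remains to show that, at $\zeta=\tau_j-\mu$,
\[
|\dif_t^{l}\dif_X^\alpha\dif_\zeta^{l'}q|\preceq d_j\,g^{1-|\alpha|-l'}\theta^{-l}.
\]
For $l+|\alpha|+l'\geq2$ this follows from Lemma \ref{lem:G} and \eqref{eq:high}, and for $\dif_\zeta q$ it is the definition of $d_j$. We have $|\dif_X\tilde a|\preceq\rho$, $|\dif_t\tilde a|\preceq1$ and $1/\rho\preceq g/\theta$. If $d_j\geq c\rho^2$, the bounds $|\dif_Xq|\preceq\rho^2$, $|\dif_tq|\preceq\rho$ suffice. If $d_j\leq c\rho^2$ with $c$ small, then $|b|\simeq\rho^3$ and we use the identity, valid at a root,
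\begin{equation}
\label{eq:disc}
\dif\tilde\Delta=54\,b\,\dif q+6(3\zeta^2-\tilde a)(3\zeta^2-2\tilde a)\,\dif\tilde a,\qquad\dif=\dif_t,\ \dif_X.
\end{equation}
It gives $|\dif_Xq|\preceq\rho g+d_j$ and $|\dif_tq|\preceq\rho g^2/\theta+d_j/\rho$.
\end{proof}

In particular, for $k=3$, $\theta$ satisfies \eqref{eq:N} for $\tilde a$ and $\tilde\Delta$. Letting $h\to0$ we also obtain
\begin{equation}
\label{eq:Bron}
|\dif_Xp|\preceq|\dif_\tau p|\qquad\text{on}\ \ \{p=0,\ t\geq0\}.
\end{equation}

\subsection{Behavior of the frame}

Identify a polynomial in $\tau$ of degree less than $k$ with the row of its coefficients. Let $L$ be the matrix with rows $\pi_j=\prod_{l\neq j}(\tau-\tau_l)$, and put $T=\diag(d_j^{-1/2})L$. The B\'ezoutian of $\tilde p$ and $\dif_\tau\tilde p$ is
\[
{}^t\!LL={}^tT\,\diag(d_1,\dots,d_k)\,T.
\]
By Lagrange interpolation, the $l$-th entry of $qT^{-1}$ is $d_l^{1/2}q(\tau_l)/\dif_\tau\tilde p(\tau_l)$.

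\begin{lem}
\label{lem:T}
One has $(\dif_XT)T^{-1}\in\Sigma(1/g)$, $(\dif_tT)T^{-1}\in\Sigma(1/\theta)$, $T^{-1}\in\Sigma(d^{-1/2})$ and, for fixed $t$,
\begin{equation}
\label{eq:temp}
\|T(X)T(X')^{-1}\|\preceq\big(1+|X-X'|/\sqrt{Mh}\big)^C.
\end{equation}
\end{lem}
\begin{proof}
For $j\neq l$ the triangle inequality gives $d_l/d_j\preceq|\tau_j-\tau_l|/g$, hence
\[
g\,d_l/|\tau_j-\tau_l|\preceq(d_jd_l)^{1/2}.
\]
The $(j,l)$ entry of $(\dif T)T^{-1}$ is $\pm(d_l/d_j)^{1/2}\dif\tau_l/(\tau_l-\tau_j)$, and the $(j,j)$ entry is $-\dif d_j/(2d_j)-\sum_{l\neq j}\dif\tau_l/(\tau_j-\tau_l)$. So the first three assertions follow from Proposition \ref{pro:root}. The roots are Lipschitz in $X$ and their distances are $\succeq\sqrt{Mh}$. Hence, up to factors as on the right of \eqref{eq:temp}, $d_l(X')$ is comparable to $d_l(X)$, and $|\pi_j(X;\tau_l(X'))|$ is bounded by $g\,d_l/|\tau_j-\tau_l|$ if $l\neq j$ and by $d_j$ if $l=j$. This proves \eqref{eq:temp}.
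\end{proof}

\subsection{A time function}
\label{sec:time}

In case (T), Lemma \ref{lem:G} shows that the quadratic part of $p$ at $\bar Z$ is $-t$ times the sum of $\dif_ta\cdot\zeta$ and a linear form in $(t,X-\bar X)$. Hence $e=\dif_ta(0,\bar X)$. Put
\[
\beta=\dif_tb/\dif_ta,\qquad\phi=a-3\beta^2,\qquad z=\dif_\tau p,\qquad y=\zeta+\beta.
\]
Then $|\beta|\preceq\sqrt a$ and
\begin{equation}
\label{eq:zy}
z+\phi=6\zeta y-3y^2.
\end{equation}

In case (D) the quadratic part of $p$ at $\bar Z$ is $Q=(d\zeta)^2-Q_a$ with $Q_a\geq0$. A vector on which $d\zeta$ and $Q$ vanish therefore lies in $\ker F_p$. The eigenvectors $V_\pm$ of $\pm e$ satisfy $Q(V_\pm)=0$, so we can normalize $d\zeta(V_\pm)=1$. Then $dt(V_\pm)=\pm2/e$, because $H_pt=2\zeta$. Put $V=V_+-V_-$ and $W=V_++V_-$. We have $F_pV=eW$, $F_pW=eV$ and $Q(W)=-Q(V)>0$. Extend $V$ to the vector field with constant $(t,X)$ components such that $V\zeta=0$, and put
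\[
\phi=Va=-Vp,\qquad z=H_p\phi/e,\qquad y=0.
\]
The field $-H_\phi/e$ extends $W$, has no $\dif_t$ component, and satisfies $z=Wp=2\zeta\,W\zeta-Wa$. Since $W\zeta=2$ at $\bar Z$ and $Q_a(W)<4$, Glaeser's inequality gives $|Wa|\leq(4-c)\sqrt a$. Thus
\begin{equation}
\label{eq:z}
z=2(W\zeta)(\zeta-\zeta_0),\quad|\zeta_0|\leq(1-c')\sqrt a,\qquad\{z,\phi\}=eW^2p\simeq1.
\end{equation}

\begin{lem}
\label{lem:time}
In cases {\rm(D)} and {\rm(T)} one has $|\dif_t^l\dif_X^\alpha\phi|\preceq\rho^{2-2l-|\alpha|}$ and $|\phi|\preceq\rho^2s$. On $\{p=0,\ t\geq0\}$ the functions $z$ and $\dif_\tau p$ have the same sign and comparable size, and
\[
H_p\phi=(e+o(1))z,\quad H_pz=(e+o(1))(\phi+3y^2)+o(|\phi|+|z|),\quad|H_py|\preceq|y|+|z|.
\]
\end{lem}
\begin{proof}
The first bound is clear. In case (D), $dt(V)\neq0$ gives $|\phi|+\sqrt a\simeq|\dif_ta|+\sqrt a$. Hence $|\phi|\preceq s$, and $|dp|\preceq|\phi|+|z|$ on $\{p=0\}$. Further $H_pz=[H_p,W]p$, and $[H_p,W]=-F_pW=-eV$ at $\bar Z$. So $H_pz=e\phi+o(|dp|)$.

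In case (T), \eqref{eq:Bron} shows that on $\{p=0\}$ both $H_p\zeta$ and $H_py$ equal $y\,\dif_ta+O(z)$, and both $H_pa$ and $H_p\phi$ equal $z\,\dif_ta+o(z)$. Hence $H_pz=(6\zeta y-z)\dif_ta+o(z)$, and we apply \eqref{eq:zy}. The bound $|\phi|\preceq\rho^2s$ is trivial if $g\geq c\rho$. Otherwise $a\simeq\rho^2$, $|b|\simeq\rho^3$, and $p$ has a root at which $|z|\preceq g\rho$. There \eqref{eq:disc}, written for $p$, gives $|y|\preceq\rho|\dif_tG|+g\preceq\rho s$. Now use \eqref{eq:zy}.
\end{proof}

In case (N) put $\phi=1$. In all cases define
\[
\omega=(\phi^2+\nu\rho)^{1/2},\qquad\Theta=\frac1\omega+\frac1{t+h},\qquad\gamma=\delta+\frac\ep g,\qquad a^\flat=a^\sharp\chi(8\delta),
\]
where $\ep=\sqrt\nu\,(1+\phi^2/(M^2\nu))^{-1}$ in case (D) and $\ep=0$ otherwise. We have $\omega\preceq\rho^2s$, $g\omega\geq h$ and $\ep\leq\min(g,\omega)$. With Lemma \ref{lem:scale} this gives
\begin{equation}
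\label{eq:rates}
1/d\preceq1/\theta\preceq\Theta,\qquad1/d^2\preceq1/(\theta\omega),\qquad\gamma\,\theta\preceq\omega.
\end{equation}
On ${\rm supp}\,a^\sharp$ one has $g^2\leq2\nu/\rho+2(hs)^{2/3}$. If $\delta<1/8$ there, then $(hs)^{2/3}<\nu/\rho$. This is possible only in case (D), where it gives $g^2\simeq\nu$ and $|\phi|\preceq s\leq M\sqrt\nu$. Hence
\begin{equation}
\label{eq:supp}
\ep\simeq g\ \ \text{on}\ {\rm supp}\,a^\flat,\qquad\delta\simeq1\ \ \text{on}\ {\rm supp}(a^\sharp-a^\flat).
\end{equation}

\section{Energy estimates with diagonal symmetrizers}
\label{sec:energy}

Let $\Op$ be the semiclassical Weyl quantization in $x$, and $\#$ the corresponding product. In this section
\[
P=(hD_t)^k+\sum_{j<k}\Op(a_j)(hD_t)^j,\qquad\tau^k+\sum_{j<k}a_j\tau^j=p+hp_1+O(h^2),
\]
where the $a_j$ are bounded with all derivatives and $p$ is as above near $(\bar t,\bar X)$. Put $p_{sub}=p_1+\frac i2\dif_t\dif_\tau p$ and $\kappa=|\im p_{sub}(\bar Z)|/e$, with $\kappa=0$ in case (N). Let $\dif_j=\dif_t-\{\tau_j,\cdot\}$ be the derivative along the $j$-th sheet. Fix $\sigma>\kappa$. As for the weights we assume the following, for large $M$ and small $r$, $h$.

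\begin{itemize}
\item[(W1)] There are real $F_j\in\Sigma(1)$ and $\Phi=\eta\log(t+h)+\Phi'$, $\eta>0$, such that $\dif_t\Phi'\in S(1/\omega)$, $\dif_X\Phi'\in S(\rho/\omega)$, $e^{-\Phi}$ is temperate, and $1\preceq e^{-\Phi}\preceq h^{-\sigma'}$ for some $\sigma'<\sigma$. Moreover, for some $\gamma_0,c>0$,
\[
\dif_j(\Phi+F_j)\geq|\im p_{sub}(\tau_j)|/d_j+c\,\Theta\qquad\text{where}\ \gamma\leq\gamma_0.
\]
\item[(W2)] For each $\delta_0>0$ there is a real $\Phi_0\in S(1)$ with $\dif_t\Phi_0\in S(\Theta)$, $\dif_X\Phi_0\in S(\Theta/M)$, $\dif_t\Phi_0\geq0$, and $\dif_t\Phi_0\geq1/\theta$ where $\delta\geq\delta_0$.
\end{itemize}

\subsection{Symbols}

We call $w>0$ temperate if $w(X)/w(X')$ is bounded by the right side of \eqref{eq:temp}. Then $f\in S(w)$ means $|\dif_X^\alpha f|\preceq w(Mh)^{-|\alpha|/2}$, uniformly in $t$. Lipschitz functions which are $\succeq\sqrt{Mh}$ are temperate. Hence so are $\rho$, $g$, $\rho s$, $\omega/\rho$, $d_j$, $\theta$, $\Theta$, and in case (D) also $\ep$. Note that $\Sigma(w)\subset S(w)$.

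After rescaling $X$, these are the usual semiclassical classes with parameter $1/M$. We use the following facts for large $M$ (\cite[Chapters 4, 8]{Zw}).
\begin{itemize}
\item If the derivatives of order $N$ of $f_1$, $f_2$ lie in $S(w_1)$, $S(w_2)$, then $f_1\#f_2$ differs from the first $N$ terms of its expansion by an element of $S(h^Nw_1w_2)$.
\item Symbols in $S(1)$ give bounded operators on $L^2$, and $I+S(1/M)$ is closed under $\#$-inversion.
\item If $w,f\in S(w)$ and $f=f^*\succeq w$, then $(\Op(f)v,v)\succeq\|\Op(w^{1/2})v\|^2$.
\end{itemize}
The proof of the first fact uses only polynomial bounds for the products $\dif^\alpha f_1(X+Y)\,\dif^{\alpha'}\!f_2(X+Y')$. By Lemma \ref{lem:T} it therefore applies also to the compositions
\[
S(w_1)\#(S(w_2)T)\subset S(w_1w_2)T,\qquad(S(w_1)T)\#(T^{-1}S(w_2))\subset S(w_1w_2),
\]
and $(T^{-1}S(w_1))\#S(w_2)\subset T^{-1}S(w_1w_2)$.

We extend all local symbols to $X\in\R^{2n}$ by composing them with a map, smooth at scale $r$, which is the identity for $|X-\bar X|\leq4r$ and equals $\bar X$ for $|X-\bar X|\geq5r$. As $g\preceq r$, all symbol estimates persist. Our operators will act only on functions microlocalized in $|X-\bar X|\leq3r$. Changing a symbol in $|X-\bar X|\geq7r/2$ then produces an error $O(h^\infty)$, which we do not write. In particular, identities and inequalities involving Poisson brackets are needed only for $|X-\bar X|\leq 4r$.

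\subsection{Reduction to a diagonal system}

In case (D) the term $a^\flat$ must be compensated by a weight of size $e^{CM}$ at least, which is too steep for the above calculus. We therefore apply such a weight beforehand to $P$ itself. Put $E=\Op(f)$ with $f=\exp(-M^2\arctan(\phi/(M\sqrt\nu)))$ in case (D), and $E=I$ otherwise. Let $O_*(h^c)$ stand for a symbol whose derivatives of order $l$ in $(t,X)$ are $O(h^{c-l/2})$, with constants that may depend on $M$ and $r$.

\begin{lem}
\label{lem:conj}
In case {\rm(D)}, $E$ has an inverse with symbol $O_*(1)$, and $EPE^{-1}-P$ has the symbol
\begin{equation}
\label{eq:conj}
-i\ep ez-\ep^2q_0+R_0,\qquad q_0=e\{z,\phi\}/2\simeq1.
\end{equation}
Here $R_0$ is the sum of an element of $S(h\ep/(M\sqrt\nu))$, of $O_*(h)z$, and of a first degree polynomial in $\tau$ with coefficients $O_*(h^{3/2})$.
\end{lem}
\begin{proof}
Let $f_1(\phi),f_2(\phi)$ be functions of $\phi$ with $f_j^{(l)}=O(h^{-l/2})$. Then
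\[
f_1\#f_2-f_1f_2=\frac h{2i}\int_0^1\big(\dif_\xi f_1\#_u\dif_xf_2-\dif_xf_1\#_u\dif_\xi f_2\big)du,
\]
where $\#_u$ is the product with $h$ replaced by $uh$. The smooth factors $\dif_X\phi$ can be taken out of $\#_u$ with relative error $O_*(h^{1/2})$, and $\{\phi,\phi\}=0$. Hence $f_1\#f_2=f_1f_2+O_*(h^{1/2})$. In particular $E$ is invertible as stated.

Now use Weyl symbols in $(t,x)$. Since $hf'(\phi)=-\ep f$, the symbol of $[E,P]$ is $-i\ep ezf+O_*(h^{3/2})$. Writing $\ep z=z\#\ep-\frac h{2i}\{z,\ep\}+O_*(h^{3/2})$ and $\ep\#f=\ep f+O_*(h)$, we find
\[
(\ep z)\#f=\ep zf+\tfrac i2\ep^2\{z,\phi\}f+O_*(h)z+O_*(h^{3/2}).
\]
Thus $[E,P]$ has the symbol $(-i\ep ez-\ep^2q_0)\#f+O_*(h)z+O_*(h^{3/2})$. Moving $hD_t$ to the right adds a smooth multiple of $h\dif_t\ep\in S(h\ep/(M\sqrt\nu))$.
\end{proof}

Put $U={}^t(u,\dots,(hD_t)^{k-1}u)$, let $U'$ be the same vector for $Eu$, and set
\[
\mathsf V=\Op(\diag(d_j^{-1/2}))\,\Op(L)\,U',\qquad\Lambda=\diag(\tau_j).
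\]

\begin{prop}
\label{pro:sys}
We have $U'=\Op(T'')\mathsf V$ with $T''\in T^{-1}(I+S(1/M))$, and
\[
hD_t\mathsf V=\Op(\Lambda+\ep B+h\mathcal C+hR)\mathsf V+\big(\Op(d_j^{-1/2})EPu\big)_j.
\]
Here $\mathcal C\in\Sigma(1/\theta)$, $R\in S((\Theta+\ep/h)/M)+O_*(1)$, and
\begin{equation}
\label{eq:Cjj}
\mathcal C_{jj}=-p_{sub}(\tau_j)/\dif_\tau p(\tau_j)\qquad\text{outside}\ {\rm supp}\,a^\sharp.
\end{equation}
In case {\rm(D)}, $B_{jl}=(iez(\tau_l)+\ep q_0-a^\flat/\ep)/\dif_\tau\tilde p(\tau_l)$.
\end{prop}
\begin{proof}
The symbol $T'=\diag(d_j^{-1/2})\#L$ lies in $(I+S(1/M))T$, so $T''=T^{-1}\#(T'\#T^{-1})^{\#-1}$ is a right inverse. Since $T'$ is a composition of symbols which are constant and invertible outside a compact set, $\Op(T')$ is Fredholm of index $0$. So $T''$ is also a left inverse.

We have $\pi_j\in\Sigma(d_j^{1/2})T$. Hence $(hD_t-\Op(\tau_j))\Op(\pi_j)$ has the symbol
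\[
\tilde p-ih\dif_t\pi_j+\tfrac{ih}2\{\tau_j,\pi_j\}\mod hS(d_j^{1/2}/(M\theta))T.
\]
Similarly $[hD_t-\Op(\tau_j),\Op(d_j^{-1/2})]$ has the symbol $-ih\dif_j(d_j^{-1/2})$ modulo $hS(d_j^{-1/2}/(M\theta))$. Now $\tilde p$ is the symbol of $EPE^{-1}$ minus $a^\sharp\zeta^{k-2}+hp_1+O(h^2)$ and, in case (D), minus \eqref{eq:conj}. The terms with $a^\flat$ and $\ep$ give $\ep B$. The term $R_0$ contributes to $R$, since $z(\tau_l)\in\Sigma(g)$. What remains is the matrix $\mathcal C$ with rows
\[
d_j^{-1/2}\Big(-p_1-i\dif_t\pi_j+\tfrac i2\{\tau_j,\pi_j\}+\tfrac i2(\dif_j\log d_j)\pi_j-h^{-1}(a^\sharp-a^\flat)\zeta^{k-2}\Big)T^{-1}.
\]
It lies in $\Sigma(1/\theta)$ by Lemma \ref{lem:T}. For the last term we use $g/h=1/(\delta\theta)$ and \eqref{eq:supp}. Finally, at $\tau=\tau_j$,
\[
\dif_j(\pi_j(\tau_j))=\dif_t\pi_j+\dif_\tau\pi_j\,\dif_t\tau_j-\{\tau_j,\pi_j\},\qquad\dif_t\dif_\tau\tilde p=\dif_t\pi_j-\dif_\tau\pi_j\,\dif_t\tau_j,
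\]
where the bracket is taken in $X$, as throughout this proof. These give \eqref{eq:Cjj}.
\end{proof}

\subsection{The symmetrizer}

Let $\mathcal D=\diag(e^{-2F_j})$ and $A=\Lambda+\ep B$. We make two corrections to $\mathcal D$.

\begin{lem}
\label{lem:Lyap}
There is a Hermitian $\Gamma_0\in S(1)$, $\Gamma_0\succeq I$, such that $\Gamma_0-\mathcal D\in S(\gamma)$, the first derivatives of $\Gamma_0-\mathcal D$ lie in $S(\gamma/\theta+\gamma/\omega)$, and
\[
-i(\Gamma_0A-A^*\Gamma_0)=\ep\,\Gamma',\qquad\Gamma'\in S(1),\quad\Gamma'\succeq I.
\]
\end{lem}
\begin{proof}
If $\ep=0$ take $\Gamma_0=\mathcal D$. In case (D) write $A=\mu+\sqrt{\tilde a}\,(J+uB)$ with $J=\diag(-1,1)$ and $u=\ep/\sqrt{\tilde a}$. The characteristic polynomial of $A$ is $\zeta^2-a_*-i\ep ez$, where $a_*=\tilde a-a^\flat+\ep^2q_0$ satisfies $a\leq a_*\simeq g^2$. By \eqref{eq:z} its roots solve
\[
1=i\ep\Big(\frac{c_+}{\zeta-\sqrt{a_*}}+\frac{c_-}{\zeta+\sqrt{a_*}}\Big),\qquad c_\pm\simeq1,
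\]
so they have positive imaginary part. Thus $(u,B,\mathcal D)$ stays in a fixed compact set on which $\im B_{jj}>0$ and, if $u>0$, the spectrum of $J+uB$ lies in the open upper half plane.

Near a point of this set with $u>0$, Lyapunov's theorem gives a constant $\Gamma_0$. Near a point with $u=0$ take $\mathcal D+u\Gamma''$, where $[\Gamma'',J]$ cancels the off-diagonal part of $\mathcal DB-B^*\mathcal D$. A partition of unity gives $\Gamma_0$ and $\Gamma'$ as smooth functions of $(u,B,\mathcal D)$, with $\Gamma_0=\mathcal D$ at $u=0$. The first derivatives of $\log u$, $B$ and $\mathcal D$ lie in $S(1/\theta+1/\omega)$, whence the estimates.
\end{proof}

Let $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_1\in\Sigma(\delta)$ is the Hermitian matrix with zero diagonal and
\[
(\Gamma_1)_{jl}=h\,\chi(\delta/\delta_1)\,(\mathcal{DC}-\mathcal C^*\mathcal D)_{jl}/(\tau_j-\tau_l),\qquad j\neq l.
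\]
We fix $\delta_1$ so small that $\Gamma\succeq I$.

\subsection{Estimate of the energy}

Let $\chi_0,\chi_1\in C_0^\infty(\R^{2n})$ be supported in $|X-\bar X|\leq r$ and $|X-\bar X|\leq3r$ respectively, with $\chi_1=1$ for $|X-\bar X|\leq2r$. Denote by $\|\cdot\|_*$ the norm of $L^2(\{t<t_*\})$.

\begin{prop}
\label{pro:energy}
Assume {\rm(W1)} and {\rm(W2)}. There are $r,C>0$ such that for small $h$ and $t_*\leq\bar t+r^2$,
\begin{equation}
\label{eq:micro}
\|\Op(\chi_0)U\|_*\leq Ch^{-1-\sigma}\|\Op(\chi_1)Pu\|_*+Ch\|U\|_*
\end{equation}
for every $u\in C^\infty(\R;H^\infty)$ vanishing in $t<\max(0,\bar t-r^2)$.
\end{prop}
\begin{proof}
We first estimate $\Op(\chi_1)u$, which we denote by $u$ again. Choose $0\leq\vartheta(X)\leq\sigma+2$, smooth at scale $r$, vanishing for $|X-\bar X|\leq5r/4$ and equal to $\sigma+2$ for $|X-\bar X|\geq3r/2$. With constants $C_1$, $K$ to be fixed, put
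\[
\Phi_1=\big(\vartheta+C_1(t-\bar t)/r\big)\log(1/h),\qquad\tilde\Phi=\Phi+K\Phi_0+\Phi_1,
\]
\[
\mathsf W=\Op(e^{-\tilde\Phi})\mathsf V,\qquad\tilde\Theta=\Theta+\ep/h+r^{-1}\log(1/h).
\]
For small $h$ the function $h^\vartheta$ is temperate uniformly in $r$. By Proposition \ref{pro:sys},
\begin{equation}
\label{eq:dE}
\frac d{dt}(\Op(\Gamma)\mathsf W,\mathsf W)=-(\Op(\mathcal Q+R')\mathsf W,\mathsf W)-\frac2h\im(\Op(\Gamma)\mathsf F,\mathsf W).
\end{equation}
Here $\mathsf F_j=\Op(e^{-\tilde\Phi})\Op(d_j^{-1/2})EPu$, $R'\in S(\tilde\Theta/M)+O_*(1)$, and $\mathcal Q\in S(\tilde\Theta)$ is given by
\begin{align*}
\mathcal Q&=\mathcal Q_1+(\ep/h)\Gamma'+2K(\dif_t\Phi_0)\Gamma+2\,{\rm Re}\big(\Gamma\,\diag(\dif_j\Phi_1)\big),\\
\mathcal Q_1&=2\,{\rm Re}\big(\Gamma\,\diag(\dif_j\Phi)\big)-\dif_t\Gamma-\tfrac12\big(\{\Gamma,\Lambda\}-\{\Lambda,\Gamma\}\big)+2\,\im(\Gamma\mathcal C+\Gamma_1A/h).
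\end{align*}
Fix $C_1$ so large that the last term of $\mathcal Q$ is at least $r^{-1}\log(1/h)$. We claim that $\mathcal Q\succeq\tilde\Theta$.

Where $\gamma$ is small, $a^\sharp=0$ by \eqref{eq:supp}, and $\im(\Gamma_1\Lambda/h)$ cancels the off-diagonal part of $\im(\mathcal{DC})$. Since $\delta\ep/h\leq\gamma/\theta$, we have there
\[
\mathcal Q_1=2\,\mathcal D\,\diag\big(\dif_j(\Phi+F_j)+\im\mathcal C_{jj}\big)+O(\gamma\Theta).
\]
By (W1) and \eqref{eq:Cjj} there is $\gamma_1>0$ such that $\mathcal Q_1\succeq\Theta$ where $\gamma\leq\gamma_1$.

Where $\gamma\geq\gamma_1$, \eqref{eq:rates} gives $1/\omega\preceq1/\theta$, so that $\mathcal Q_1=2\eta\Gamma/(t+h)+O(1/\theta)$. If moreover $\delta\leq\delta_0\leq\gamma_1/2$, then
\[
\ep/h=(\ep/g)/(\delta\theta)\geq\gamma_1/(2\delta_0\theta).
\]
Fix $\delta_0$ so small that $(\ep/2h)\Gamma'$ dominates the term $O(1/\theta)$ at such points. Then fix $K$ so large that $K(\dif_t\Phi_0)\Gamma$ dominates it where $\delta\geq\delta_0$. This proves the claim.

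None of these constants depends on $M$, $r$ or $h$. We now fix $M$ large, then $r$ so small that also $\sigma'+2C_1r\leq\sigma$. For small $h$ the term $O_*(1)$ is absorbed, since $\tilde\Theta\geq\log(1/h)$. We integrate \eqref{eq:dE} and use $1/d_j\preceq\tilde\Theta$, for $\mathsf F$ and for $T''$. This gives
\[
h^{C_1r}\|\Op(h^\vartheta)U\|_*\leq C\|\Op(\tilde\Theta^{1/2})\mathsf W\|_*\leq Ch^{-1-\sigma'-C_1r}\|\Op(h^\vartheta)Pu\|_*.
\]
Return to the original $u$. The symbol of $[P,\Op(\chi_1)]$ has degree less than $k$ in $\tau$, and it is $O(h^\infty)$ except where $h^\vartheta=h^{\sigma+2}$. Hence \eqref{eq:micro} follows.
\end{proof}

For $k=1$, \eqref{eq:micro} holds for every $\sigma>0$ by the same argument, with $\Gamma=1$ and $\tilde\Phi=\Phi_1$.

\section{Upper bound for the loss}
\label{sec:upper}

Ivrii and Petkov \cite{IP} showed that every critical point must be effectively hyperbolic if the Cauchy problem is well-posed for all lower order terms. They also proved that the roots are then at most double in $t>0$ and at most triple on $t=0$, and that the eigenvalues of $F_p$ other than $\pm e$ lie on the imaginary axis (see also \cite{Ho}). The converse, conjectured by Ivrii, was proved for double roots in \cite{I}, \cite{Me}, \cite{Iw}, \cite{N1}. For triple roots it was proved in \cite{N3}, after the partial results of \cite{BBP}, \cite{NP}, \cite{N2}.

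These works do not determine the loss. A lower bound in terms of $|\im P_{sub}|/e$ is in \cite{IP}, and the energy estimates give upper bounds with much larger constants. Precise answers are known for special operators: for $\dif_t^2-t^2\dif_x^2-c\,\dif_x$ and its generalizations \cite{Chi}, \cite{TT}, and for operators whose roots degenerate like a common power of $t$ \cite{DW}. When $p$ has smooth factors, parametrices are available \cite{Al}, \cite{Ha}. The next theorem needs no such structure.

\begin{theorem}
\label{thm:upper}
Let $\bar t\geq0$, and assume that every critical point over $(\bar t,\bar x)$ is effectively hyperbolic. For every $\sigma>\kappa(\bar t,\bar x)$ there is a neighborhood $\Omega$ of $(\bar t,\bar x)$ in which \eqref{eq:loss} holds for all $\ell\in\R$.
\end{theorem}

Some devices of the proof are borrowed. Powers of $\phi+\omega$ are Nishitani's weights for effectively hyperbolic operators, and adding a small term to $a$ appears in \cite{NP}, \cite{N3}. The correction $\Gamma_1$ is one step of the classical refined diagonalization, see \cite{Ya}.

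\subsection{Bicharacteristics near a critical point}

We return to cases (D) and (T). On $\{p=0,\ t\geq0,\ z\phi\neq0\}$ put
\[
Y=|z|/|\phi|,\qquad\mathcal H=({\rm sgn}\,z)H_p,
\]
so that $\mathcal Ht>0$. If $Y\geq1$, then $\log|\phi|$ changes at a rate at least $e-o(1)$, which is what we need. The next lemma treats the remaining points.

\begin{lem}
\label{lem:flow}
For small $\eta>0$ there is $c>0$ such that near $\bar Z$, where $Y\leq1-\eta$, either $\mathcal HY\geq c$, or we are in case {\rm(T)} with $\phi\leq-ca$ and $\mathcal HY\geq-2e$.
\end{lem}
\begin{proof}
Put $v=y/|\phi|^{1/2}$. For $Y\leq1$, Lemma \ref{lem:time} gives
\[
\mathcal HY=e\big(({\rm sgn}\,\phi)(1-Y^2)+3v^2\big)+o(1+v^2),\qquad|\mathcal Hv|\preceq|v|+|\phi|^{1/2}.
\]
The first alternative holds if $\phi>0$ or $|v|\geq1$. If $\phi<0$ and $\eta'\leq|v|\leq1$, then \eqref{eq:zy} gives $|\zeta y|\preceq|\phi|$. So $a=3\zeta^2-z\preceq|\phi|/\eta'^2$, which is the second alternative.

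It remains to exclude $\phi<0$, $|v|\leq\eta'$, for a small $\eta'$ depending on $\eta$. Follow the integral curve of $\mathcal H$ from such a point. As long as $3v^2\leq\eta/4$ we have $\mathcal HY\leq-e\eta/2$, and $\phi$ does not vanish because $|\mathcal H\phi|\preceq|\phi|$. By Gronwall's lemma the bound on $v$ persists for a time $2/(e\eta)$, if $\eta'$ is small and we start close to $\bar Z$. Hence the curve reaches, in finite time, a point with $t>0$ and $p=\dif_\tau p=0$. A multiple characteristic in $t>0$ is critical, so this point is a zero of $H_p$. This is impossible.
\end{proof}

\subsection{Key proposition}

\begin{prop}
\label{pro:key}
For every $\sigma>\kappa$, {\rm(W1)} and {\rm(W2)} hold.
\end{prop}
\begin{proof}
We begin with (W1). In case (N) take $\Phi=\eta\log(t+h)$ with $\eta<\sigma$, and $F_j=0$. This suffices, because $\Theta\simeq1/(t+h)$ is large and $1/d\preceq\Theta^{1/2}$ by \eqref{eq:rates}.

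In cases (D) and (T) choose $\kappa_1$ and a small $\eta$ with $\kappa<(1-4\eta)\kappa_1$ and $\sigma'=\kappa_1+\eta<\sigma$. Put $Y_j=|z(\tau_j)|/\omega$ in case (D) and $Y_j=d_j/\omega$ in case (T). In both cases $Y_j\simeq d_j/\omega$. Let $F$ be smooth and nondecreasing, with $F'=1$ on $[0,(1-3\eta)^2]$ and $F'=0$ on $[(1-2\eta)^2,\infty)$. Set
\[
\Phi'=\kappa_1\log(\phi+\omega)+K_2\,\phi/\rho^2,\qquad F_j=K_1F(Y_j^2),
\]
with $K_2=0$ in case (D). Where $F'\neq0$ we have $\omega\succeq d_j$, and so $F_j\in\Sigma(1)$. The symbol estimates for $\Phi'$ follow from
\begin{equation}
\label{eq:log}
\dif\log(\phi+\omega)=\frac{\dif\phi}\omega+\frac{\omega-\phi}{2\omega}\,\frac{\dif\rho}\rho.
\end{equation}
We have $\phi+\omega\simeq\omega$ for $\phi\geq0$ and $\phi+\omega\simeq\nu\rho/\omega$ for $\phi\leq0$. Hence $\phi+\omega$ is temperate and $h\preceq\phi+\omega\preceq1$. As $\phi/\rho^2$ is bounded, $e^{-\Phi}$ has the required size.

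Let $R$ be large. If $Y_j\leq1$ and $\phi^2\leq R\nu\rho$, then $g^2\preceq R\nu/\rho$. This bounds $\delta$ from below in case (T), and $\ep/g$ in case (D). In view of \eqref{eq:supp} we can therefore choose $\gamma_0$ so that, where $\gamma\leq\gamma_0$, $a^\sharp$ vanishes nearby and $Y_j\leq1$ implies $\phi^2\geq R\nu\rho$. From now on let $\gamma\leq\gamma_0$. Then $d_j\dif_j=\mathcal H$ on the $j$-th sheet.

Since $\dif_j\rho\geq0$, \eqref{eq:log} gives
\[
\dif_j\log(\phi+\omega)\geq(e+o(1))Y_j/d_j.
\]
In case (T), where $\phi\leq\rho^2$, we have
\[
\dif_j(\phi/\rho^2)=e(\rho^2-\phi)/\rho^4+o(\rho^{-2})\geq-o(1)/\omega.
\]
This derivative is $\succeq1/\omega$ if $\phi\leq-ca$, since then $\rho^2\simeq\omega$.

Suppose $Y_j\leq1-2\eta$. Then $Y_j=Y|\phi|/\omega$, where both $\log(|\phi|/\omega)$ and its derivative along $\mathcal H$ are $O(1/R)$. Fix $R$ large. By Lemma \ref{lem:flow}, either $\dif_jY_j^2\succeq1/\omega$, or $\dif_jY_j^2\geq-C/\omega$ and $\dif_j(\phi/\rho^2)\succeq1/\omega$. Thus for any $K_0$ we can choose $K_1$, and then $K_2$, such that
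\[
\dif_j(F_j+K_2\phi/\rho^2)\geq\begin{cases}K_0/\omega&\text{if}\ Y_j\leq1-3\eta,\\-o(1)/\omega&\text{otherwise}.\end{cases}
\]
Now $|\im p_{sub}(\tau_j)|\leq(\kappa+o(1))e$. If $Y_j\geq1-3\eta$, then $\kappa_1\dif_j\log(\phi+\omega)$ exceeds $|\im p_{sub}(\tau_j)|/d_j$ by a quantity $\succeq1/\omega$. If $Y_j\leq1-3\eta$, we use that by \eqref{eq:rates}
\[
|\im p_{sub}(\tau_j)|/d_j\leq C(\Theta/\omega)^{1/2}\leq\eta\,\Theta/2+C'/\omega,
\]
and we take $K_0>C'+1$. Together with the term $\eta/(t+h)$ this proves (W1).

Turn to (W2). Let $F_0$ be smooth and nondecreasing, with $F_0'=1$ on $[1,\delta_0^{-2/3}]$ and $F_0'=0$ beyond $2\delta_0^{-2/3}$. Put
\[
\Phi_0=K_3F_0(\delta^{-2/3})+K_4\,\phi/\omega,
\]
with $K_4=0$ if $k=2$. Where $F_0'\neq0$ we have $\delta\simeq1$ and $1/g=h/(g^2\delta\theta)\preceq\Theta/M$. In case (T) also $\rho/\omega\preceq\Theta/M$. This gives the symbol estimates.

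By Lemma \ref{lem:scale} (iii), for large $K_3$ the first term has the required $t$-derivative in $\mathcal T$. Consider a point outside $\mathcal T$ with $F_0'\neq0$. There this derivative is $O(1/\theta)$, and $\rho g^2\simeq h$. For $k=2$ and large $M$ there is no such point, as $g^2\geq Mh$. For $k=3$ we have there $\sqrt{h\rho}\leq\omega\preceq\theta\simeq\sqrt{h\rho}$. On the other hand $\phi\leq\rho^2$ gives, everywhere,
\[
\dif_t\frac\phi\omega=\frac{h\rho}{\omega^3}\Big(\dif_t\phi-\frac{\phi\,\dif_ta}{4\rho^2}\Big)\geq\frac e2\,\frac{h\rho}{\omega^3}.
\]
So it suffices to take $K_4$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Put $P_h=h^mP$ and $U={}^t(u,\dots,(hD_t)^{m-1}u)$. Fix $\bar X=(\bar x,\bar\xi)$ with $1/2\leq|\bar\xi|\leq2$. Near $(\bar t,\bar X)$ write $p=\prod p^{(l)}$, with one monic factor, of degree $k_l\leq3$, for each distinct root at that point. The factors are coprime. Successive division therefore gives, microlocally near $\bar X$,
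\[
P_h=P^{(l)}Q^{(l)}
\]
modulo an operator of order less than $m$ in $hD_t$ with symbol $O(h^\infty)$. Here $P^{(l)}$ and $Q^{(l)}$ are monic, with principal symbols $p^{(l)}$ and $p/p^{(l)}$. At a critical point of $p^{(l)}$, the subprincipal symbols of $P_h$ and $P^{(l)}$ differ by the real factor $p/p^{(l)}$, and so do the Hamilton maps. Hence \eqref{eq:micro} holds for each $P^{(l)}$, by Propositions \ref{pro:energy} and \ref{pro:key}. We apply it to $Q^{(l)}u$. The polynomials $\tau^jp/p^{(l)}$, $j<k_l$, form a basis of those of degree less than $m$. So we obtain \eqref{eq:micro} for $P_h$, with some $\chi_0$ equal to $1$ near $\bar X$.

Cover $1/2\leq|\xi|\leq2$ by finitely many such neighborhoods, and take $\Omega$ small accordingly. Let $\psi$ be a Littlewood--Paley cutoff supported in this shell, and let $\psi_1\in C_0^\infty(\R^n\setminus0)$ equal $1$ on a larger shell. Applying the estimates to $\psi_1(hD)u$ we get, for every $N$,
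\[
\|\psi(hD)U\|_*\leq Ch^{m-1-\sigma}\|\psi_1(hD)Pu\|_*+Ch\|\psi_1(hD)U\|_*+C_Nh^N\|\langle D\rangle^{-N}U\|_*.
\]
Let $I_\ell(t_*)$ denote the left side of \eqref{eq:loss}. Multiply by $h^{\sigma+1-m-\ell}$, square, and sum over small dyadic $h$. This gives
\[
I_\ell(t_*)\leq C\int_0^{t_*}\|Pu\|^2_{H^\ell}dt+CI_{\ell-1}(t_*).
\]
Integrating the equation in $t$ shows that $I_{\ell-1}(t_*)\leq C\int_0^{t_*}(I_\ell(t)+\|Pu\|^2_{H^\ell})dt$. Gronwall's lemma completes the proof.\qed

\section{Lower bound for the loss}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $\bar t>0$, and let $\bar Z$ be an effectively hyperbolic critical point over $(\bar t,\bar x)$. If \eqref{eq:loss} holds in a neighborhood $\Omega$ of $(\bar t,\bar x)$ for some $\ell\in\R$ and $\sigma\geq0$, then $\sigma\geq|\im P_{sub}(\bar Z)|/e(\bar Z)$.
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:lower} together give \eqref{eq:main}. For the proof we may assume that $c_*=\im P_{sub}(\bar Z)\neq0$. Fix $0<\kappa'<|c_*|/e$ and a small $\eta>0$. In this section $\Op$ is the semiclassical Weyl quantization in $(t,x)$, norms are those of $L^2(\R^{1+n})$, and constants are independent of $h$ only. Each derivative of a symbol will cost at most $h^{\eta-1/2}$, so the standard calculus \cite[Chapter 4]{Zw} applies.

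We show that solutions of the adjoint equation are small near one bicharacteristic, and then produce a solution which is not small there. The logarithmic weight is of the kind used near hyperbolic trapped sets, see \cite{WZ}.

\subsection{Estimate near the unstable curve}

The field $\Xi=({\rm sgn}\,c_*)H_p$ has a smooth invariant curve through $\bar Z$, tangent to the eigenvector of $e$. On it $p=0$. By Section \ref{sec:time} it is transversal to $t=\bar t$. Take coordinates $Z=(z_1,z_2,y)$ centered at $\bar Z$, in which this curve is the $z_1$-axis and the linear part of $\Xi$ is $\diag(e,-e,F')$. The spectrum of $F'$ is imaginary, so we can arrange $|\langle F'y,y\rangle|\leq\eta|y|^2$. Then
\begin{equation}
\label{eq:nf}
p=c\,z_1z_2+O\big(|y|^2+|Z|^2(|z_2|+|y|)\big),\qquad c\neq0,
\end{equation}
and the nonlinear terms of $\Xi z_2$ and $\Xi y$ are $O(|Z|(|z_2|+|y|))$. For a large $K$ put
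\[
N^2=z_2^2+K^2|y|^2+h^{1-2\eta},\quad R^2=z_1^2+N^2,\quad A_1=z_1^2/R^2,\quad A_2=z_2^2/N^2.
\]
For $|Z|\leq5r$, with $r$ small depending on $K$ and $\eta$,
\begin{equation}
\label{eq:esc}
\Xi\log(R/N^2)=e(A_1+A_2+A_1A_2)+O(\eta),
\end{equation}
and this is a bounded symbol. It is at most $e+O(\eta)$ unless $A_1,A_2\geq2\eta$. Choose a bounded symbol $b_0$ supported in $\{A_1,A_2\geq\eta,\ |Z|\leq3r\}$ and equal to $1$ on $\{A_1,A_2\geq2\eta,\ |Z|\leq2r\}$. If $K$ is large and $r$ small, \eqref{eq:nf} gives $|p|\geq c'RN$ on ${\rm supp}\,b_0$. As $|dp|\leq CR$, composition with $\Op(b_0/p)$ yields
\begin{equation}
\label{eq:ell}
\|\Op(b_0)\mathsf v\|\leq Ch^{2\eta-1}\|\Op(p)\mathsf v\|+Ch^{2\eta}\|\mathsf v\|.
\end{equation}
Here and below we cut off the symbol of $P_h$ outside $|Z|\leq5r$.

Let $\vartheta$ be a smooth nondecreasing function of $|Z|$, equal to $0$ for $|Z|\leq r$ and to $\kappa'$ for $|Z|\geq2r$. Let $\psi\in C_0^\infty(|Z|<4r)$, $0\leq\psi\leq1$, equal $1$ for $|Z|\leq3r$. Put
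\[
w=h^\vartheta(R/N^2)^{\kappa'\psi}.
\]
On the part $r\leq|Z|\leq2r$ of the axis we have $\Xi|Z|>0$, so $\Xi\vartheta\geq0$ in a fixed neighborhood of it. Outside the union of this neighborhood and $\{|Z|\leq r\}$, $w$ is bounded by a constant $C_0$. We may assume that $w\leq C_0$ for all $|Z|\geq2r$.

\begin{lem}
\label{lem:damp}
If $v_1=\Op(\psi)v$ then, modulo $O(h^\infty)$ times any fixed negative semiclassical Sobolev norm of $v$,
\[
\|\Op(w)v_1\|\leq Ch^{-1}\|\Op(w)P_h^*v_1\|+C\log(1/h)\|v_1\|.
\]
\end{lem}
\begin{proof}
Since $H_p\log w$ is a symbol of size $O(\log(1/h))$, we have in operator norm
\[
P_w=\Op(w)P_h^*\,\Op(w)^{-1}=\Op\big(p+h\overline{P_{sub}}+ihH_p\log w\big)+o(h).
\]
Let $b_1$ be a smooth function of $w$, equal to $1$ for $w\leq C_0$ and to $0$ for $w\geq2C_0$. For small $\eta$ and $r$, \eqref{eq:esc} and $\kappa'e<|c_*|$ give
\[
({\rm sgn}\,c_*)\im P_{sub}-\Xi\log w+Cb_0^2+C\log(1/h)\,b_1^2\geq c''>0.
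\]
Put $\mathsf v=\Op(w)v_1$. G\aa rding's inequality, applied to $\im(P_w\mathsf v,\mathsf v)$, gives
\[
\|\mathsf v\|^2\leq Ch^{-1}\|P_w\mathsf v\|\,\|\mathsf v\|+C\|\Op(b_0)\mathsf v\|^2+C\log(1/h)\|\Op(b_1)\mathsf v\|^2.
\]
It remains to use \eqref{eq:ell} and the bound $\|\Op(b_1)\Op(w)\|\leq C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

The half of the axis lying in $t>\bar t$ is a null bicharacteristic on which $\dif_\tau p\neq0$, and we parametrize it by $t$. Take $\bar t<t_1<t_2<t_3<t_4$ such that the arc over $[t_1,t_2]$ lies in $|Z|<r$ and the arc over $[t_3,t_4]$ lies in $2r<|Z|<3r$. For small $r$ both lie over $\Omega$.

We use a Gaussian beam $u_h$ along a slightly longer arc than that over $[t_1,t_4]$ (\cite{Ra}). Thus, for $t$ near $[t_1,t_4]$, $u_h$ is supported in $\Omega$, $\|u_h(t)\|_{L^2}\simeq1$ and $P_hu_h=O(h^\infty)$. Modulo $O(h^\infty)$, $u_h$ is microlocalized within distance $h^{1/2-\eta}$ of the arc. Put $f=\varphi_1(t)u_h$ with $0\leq\varphi_1\in C_0^\infty(t_3,t_4)$, $\varphi_1\not\equiv0$.

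By \eqref{eq:loss} with $t_*=t_4$ and the Hahn--Banach theorem, there is $v$ vanishing in $t>t_4$ such that
\[
P_h^*v=hf\ \ \text{in}\ \Omega,\qquad\|v\|_{L^2(\R;H^{-\ell})}\leq Ch^{\ell-\sigma}.
\]
Since $\xi\neq0$ near $\bar Z$, the $L^2$ norm of $v$, microlocalized there, is $O(h^{-\sigma})$. The weight $w$ is bounded where $f$ and $[P_h^*,\Op(\psi)]v$ are microlocalized. Hence Lemma \ref{lem:damp} gives
\[
\|\Op(w)v_1\|\leq Ch^{-\sigma}\log(1/h).
\]
Let $\varphi_0(t)$ be smooth, equal to $0$ for $t\leq t_1$ and to $1$ for $t\geq t_2$, and put $f_0=h^{-1}[P_h,\varphi_0]u_h$. Then $\|f_0\|\leq C$. Where $f_0$ is microlocalized we have $w\simeq h^{-(1-2\eta)\kappa'}$. Since $v=0$ in $t>t_4$,
\[
1\simeq(\varphi_0u_h,f)=(f_0,v_1)+O(h^\infty),\qquad|(f_0,v_1)|\leq Ch^{(1-2\eta)\kappa'-\sigma}\log(1/h).
\]
Thus $\sigma\geq(1-2\eta)\kappa'$. Let $\eta\to0$, and then $\kappa'\to|c_*|/e$.\qed

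\section{Example with a triple characteristic}

By its definition $\sigma(t,x)$ is upper semicontinuous. Theorems \ref{thm:upper} and \ref{thm:lower} therefore give the following.

\begin{cor}
\label{cor:bd}
Assume that every critical point over $(0,\bar x)$ is effectively hyperbolic, and that $\kappa(0,\bar x)$ is attained at a limit of critical points with $t>0$. Then $\sigma(0,\bar x)=\kappa(0,\bar x)$.
\end{cor}

Consider, for $x\in\R$ and $c\in\mathbb C$,
\[
P=D_t^3-xD_xD_t^2-tD_x^2D_t+txD_x^3+cD_x^2,\qquad p=(\tau^2-t\xi^2)(\tau-x\xi).
\]
The critical points are given by $t=x^2$, $\tau=x\xi$. They are double for $x\neq0$ and triple for $x=0$. At these points $e=(1+2t)\xi^2$ and $\im P_{sub}=(\im c-\frac12+t)\xi^2$. Hence
\[
\sigma(x^2,x)=\frac{|\im c-\frac12+x^2|}{1+2x^2}
\]
for all $x$, including $x=0$, and $\sigma=0$ off this parabola. So the bound of Theorem \ref{thm:upper} is attained at a triple characteristic, for every value of $\kappa$.

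\begin{remark}\rm
The last hypothesis of Corollary \ref{cor:bd} cannot be omitted. For $p=\tau^2-t^2\xi^2$ at $\bar t=0$ we have $\phi\geq0$. Then $\phi+\omega\geq h^{1/2}$ in the proof of Proposition \ref{pro:key}, which therefore gives $\sigma(0,\bar x)\leq\kappa(0,\bar x)/2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Branching of singularities for a class of hyperbolic operators, Indiana Univ. Math. J. 27 (1978).
\bibitem{BBP} E. Bernardi, A. Bove, V. Petkov, Cauchy problem for effectively hyperbolic operators with triple characteristics of variable multiplicity, arXiv:1303.0950.
\bibitem{Chi} M.-Y. Chi, The Cauchy problem for a class of hyperbolic equations with initial data on a line of parabolic degeneracy, Acta Math. Sinica 8 (1958).
\bibitem{DW} M. Dreher, I. Witt, Sharp energy estimates for a class of weakly hyperbolic operators, Oper. Theory Adv. Appl. 159, Birkh\"auser, 2005.
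\bibitem{Ha} N. Hanges, Parametrices and propagation of singularities for operators with non-involutive characteristics, Indiana Univ. Math. J. 28 (1979).
\bibitem{Ho} L. H\"ormander, The Cauchy problem for differential equations with double characteristics, J. Analyse Math. 32 (1977).
\bibitem{I} V. Ivrii, Sufficient conditions for regular and completely regular hyperbolicity, Trudy Moskov. Mat. Obshch. 33 (1975).
\bibitem{IP} V. Ivrii, V. Petkov, Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well posed, Uspekhi Mat. Nauk 29 (1974).
\bibitem{Iw} N. Iwasaki, The Cauchy problem for effectively hyperbolic equations (general case), J. Math. Kyoto Univ. 25 (1985).
\bibitem{Me} R. Melrose, The Cauchy problem for effectively hyperbolic operators, Hokkaido Math. J. 12 (1983).
\bibitem{N1} T. Nishitani, Local energy integrals for effectively hyperbolic operators I, II, J. Math. Kyoto Univ. 24 (1984).
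\bibitem{N2} T. Nishitani, Diagonal symmetrizers for hyperbolic operators with triple characteristics, arXiv:2005.00717.
\bibitem{N3} T. Nishitani, Cauchy problem for operators with triple effectively hyperbolic characteristics: Ivrii's conjecture, arXiv:2101.00577.
\bibitem{NP} T. Nishitani, V. Petkov, Cauchy problem for hyperbolic operators with triple effective characteristics on the initial plane, arXiv:1812.03787.
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in: Studies in Partial Differential Equations, MAA Stud. Math. 23, 1982.
\bibitem{TT} K. Taniguchi, Y. Tozaki, A hyperbolic equation with double characteristics which has a solution with branching singularities, Math. Japon. 25 (1980).
\bibitem{WZ} J. Wunsch, M. Zworski, Resolvent estimates for normally hyperbolic trapped sets, Ann. Henri Poincar\'e 12 (2011).
\bibitem{Ya} K. Yagdjian, The Cauchy Problem for Hyperbolic Operators, Akademie Verlag, 1997.
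\bibitem{Zw} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
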